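\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{defi}{Definition}
\newtheorem*{cor}{Corollary}
\newtheorem*{prop}{Proposition}
\theoremstyle{definition}
\newtheorem*{ex}{Example}
\newtheorem*{remark}{Remark}

\newcommand{\bM}{\mathbf{M}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\inner}[2]{\langle #1,#2\rangle}

\begin{document}
\centerline{\LARGE\bf Jointly convex Bregman divergences of matrices}
\bigskip
\centerline{\LARGE\bf and the Hansen--Zhang conjecture}
\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Hansen and Zhang conjectured that a convex function $f$ is a matrix entropy, or equivalently that its Bregman divergence is jointly convex on matrices of all sizes, only if $f''$ is operator convex and non-increasing. We disprove this: $x^2/2-c\log(1+x)$, with $c\ge0$, is a matrix entropy exactly when $c\le3$. We show that the derivative of a matrix entropy is always operator monotone. This condition is also sufficient if $\sup f''\le4\inf f''$, where the constant is optimal, or if $x^{1/24}f''(x)$ is non-decreasing. In general no test in a fixed dimension makes it sufficient: for every $n$ there is a function with operator monotone derivative whose divergence is jointly convex on $n\times n$ matrices, but not on $(n+1)\times(n+1)$ matrices.

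\medskip\noindent
{\bf Keywords:} Bregman divergence, joint convexity, matrix entropy, operator monotone function.\\
{\it Mathematics subject classification (2020): 47A63, 15A45, 94A17}
\end{abstract}

\section{Introduction}

The Bregman divergence of a convex function measures the error of its first-order Taylor approximation. For the trace function of $x\log x$ it is the quantum relative entropy, whose joint convexity underlies much of quantum information theory. It is natural to ask which other functions $f$ share this property. For numbers and $f''>0$, the answer is that $1/f''$ has to be concave \cite{BB}. Pitrik and Virosztek \cite{PV} proved the matrix analogue: the divergence is jointly convex if and only if $A\mapsto(\D f'[A])^{-1}$ is concave. This identifies the functions in question with the Matrix Entropy Class, which Chen and Tropp \cite{CT} introduced to prove concentration inequalities. Further equivalent conditions were given in \cite{HZ,CH,Vi}.

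Each of these conditions is again a convexity statement about matrices of all sizes. In terms of $f$ itself, it is known to be sufficient that
\begin{equation}\label{HZ}
f''\text{ is operator convex and non-increasing}
\end{equation}
(see \cite[Thm. 1.3]{HZ} and \cite[Thm. 3]{PV}). An early version of \cite{HZ} claimed that (\ref{HZ}) is also necessary. In the revised version this is a conjecture, based on extensive numerical calculations. To our knowledge it has remained open.

We show that the conjecture is false, and that the right general necessary condition is the operator monotonicity of $f'$. In \cite[Sec. 4.1]{PV} this property was derived from the conjecture. We prove it unconditionally (Theorem \ref{nec}), and we prove that it characterizes joint convexity in two large classes of functions (Theorems \ref{four} and \ref{slow}). One may then hope to repair the conjecture by combining the operator monotonicity of $f'$ with the concavity of $1/f''$, or at least with joint convexity on matrices of some fixed size. Theorem \ref{hier} rules out every such repair.

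We write $\bM_n^{sa}$ and $\bM_n^{++}$ for the self-adjoint and the positive definite complex $n\times n$ matrices. The inner product of matrices is $\inner{X}{Y}=\tr X^*Y$, and $\|\cdot\|$ is the corresponding norm. The Fr\'echet derivative of the matrix function $f$ at $A$ is $\D f[A]$. For square matrices, $\re X$ and $\im X$ are the self-adjoint matrices with $X=\re X+i\im X$.

\subsection{Definition and basic properties}

\begin{defi}
For a convex $f\in C^2((0,\infty))$ and $X,Y\in\bM_n^{++}$ let
$$H_f(X,Y)=\tr\big(f(X)-f(Y)-f'(Y)(X-Y)\big).$$
Let $\cE_n$ be the set of those $f$ for which $H_f$ is jointly convex on $\bM_n^{++}\times\bM_n^{++}$, and let $\cE_\infty=\bigcap_n\cE_n$.
\end{defi}

These sets are convex cones, and the embedding $X\mapsto X\oplus1$ shows that $\cE_{n+1}\subseteq\cE_n$. The next lemma is contained in the proof of \cite[Thm. 1]{PV}; see also \cite[Thm. 2.1]{HZ}.

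\begin{lemma}\label{hess}
We have $f\in\cE_n$ if and only if $\Gamma_f(A,B)=\tr B\,\D f'[A](B)$ is convex on $\bM_n^{++}\times\bM_n^{sa}$.
\end{lemma}
\begin{proof}
Taylor's formula gives $H_f(X,Y)=\int_0^1(1-s)\Gamma_f(Y+s(X-Y),X-Y)\dd s$, and hence $\Gamma_f(A,B)=\lim_{\eps\to0}2\eps^{-2}H_f(A+\eps B,A)$. Both formulas preserve convexity.
\end{proof}

By L\"owner's theorem \cite[Ch. V]{Bh}, $f'$ is operator monotone if and only if
\begin{equation}\label{low}
f''(x)=\gamma+\int_{[0,\infty)}\frac{\dd\nu(\lambda)}{(x+\lambda)^2}
\end{equation}
with $\gamma\ge0$ and a positive measure $\nu$. Both are determined by $f$, and $\gamma=f''(\infty)$. In this case
$$\Gamma_f(A,B)=\gamma\|B\|^2+\int\tr\big(B(A+\lambda)^{-1}\big)^2\dd\nu(\lambda).$$
We also use the following fact \cite[Thm. 3.1]{AH}, \cite[Prop. 1.4]{HZ}. A nonnegative function on $(0,\infty)$ is operator convex and non-increasing if and only if it is operator monotone decreasing, if and only if it has the form
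\begin{equation}\label{stie}
\gamma+\int_{[0,\infty)}\frac{\dd\mu(s)}{x+s}\qquad(\gamma\ge0,\ \mu\ge0).
\end{equation}
Since $(x+s)^{-1}=\int_s^\infty(x+\lambda)^{-2}\dd\lambda$, condition (\ref{HZ}) says exactly that (\ref{low}) holds and $\nu$ has a non-decreasing density.

A \emph{quadruple} of size $n$ consists of $A\in\bM_n^{++}$ and $H,B,K\in\bM_n^{sa}$. For $\lambda\ge0$ put $R=(A+\lambda)^{-1}$ and
$$h(\lambda)=R^{1/2}HR^{1/2},\qquad b(\lambda)=R^{1/2}BR^{1/2},\qquad k(\lambda)=R^{1/2}KR^{1/2},$$
$$X(\lambda)=h(\lambda)b(\lambda),\qquad U(\lambda)=HRB,\qquad V(\lambda)=BRH.$$
Note that $\tr X^2$ is real and $\|k(\lambda)\|\le\|K\|/\lambda$. Define
\begin{equation}\label{q}
q(\lambda)=\|k-X-X^*\|^2-\tr X^2 .
\end{equation}

\begin{lemma}\label{second}
A function $f$ of the form (\ref{low}) belongs to $\cE_n$ if and only if
\begin{equation}\label{Q}
Q_f:=\gamma\|K\|^2+\int q(\lambda)\dd\nu(\lambda)\ge0
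\end{equation}
for all quadruples of size $n$. Moreover,
\begin{equation}\label{bounds}
q\ge-\tfrac13\|k\|^2,\qquad q\ge\tfrac12\|X\|^2-\|k\|^2,\qquad|q|\le9\big(\|X\|^2+\|k\|^2\big).
\end{equation}
\end{lemma}
\begin{proof}
We have $\tr\big((B+tK)(A+tH+\lambda)^{-1}\big)^2=\tr\big((b+tk)(1+th)^{-1}\big)^2$. The coefficient of $t^2$ is
$$\tr\big(k^2-2k(hb+bh)+hbhb+2h^2b^2\big)=q.$$
So $Q_f$ is half the second derivative of $\Gamma_f(A+tH,B+tK)$ at $t=0$, and Lemma \ref{hess} applies. The bounds follow from (\ref{q}) and the identity
$$q=3\|\re X-\tfrac23k\|^2+\|\im X\|^2-\tfrac13\|k\|^2.\qedhere$$
\end{proof}

Put $E(s)=\int_s^\infty q(\lambda)\dd\lambda$. The positivity of $E$ is a theorem of Lieb \cite{Li}. We need an explicit form of it, which comes from the well-known proof by left and right multiplications (cf. \cite{LR}).

\begin{lemma}\label{sos}
If $A=\operatorname{diag}(x_1,\dots,x_n)$, then
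\begin{equation}\label{E0}
E(0)=\sum_{i,j}\int_0^\infty\frac{|K_{ij}-U_{ij}(\lambda)-V_{ij}(x_ix_j/\lambda)|^2}{(x_i+\lambda)(x_j+\lambda)}\dd\lambda .
\end{equation}
Consequently $E(s)\ge0$ for $s\ge0$, and $\int_0^\infty q\,m\dd\lambda\ge0$ for every non-decreasing $m\ge0$ with $\int_0^\infty m(\lambda)(1+\lambda)^{-2}\dd\lambda<\infty$.
\end{lemma}
\begin{proof}
Let $\Lambda_u(B)=uAB+(1-u)BA$. Computing in an eigenbasis of $A$ gives $\int_0^\infty\tr(BR)^2\dd\lambda=\int_0^1\inner{B}{\Lambda_u^{-1}B}\dd u$. Half the second derivative of the last integrand in the direction $(H,K)$ is $\inner{Y}{\Lambda_u^{-1}Y}$, where
$$Y=K-uH\Lambda_u^{-1}(B)-(1-u)\Lambda_u^{-1}(B)H.$$
Substituting $u=x_j/(x_j+\lambda)$ in the $(i,j)$ entry gives (\ref{E0}). Replacing $A$ by $A+s$ gives $E(s)\ge0$. Finally, $\int q\,m\dd\lambda=m(0+)E(0)+\int_{(0,\infty)}E\dd m$.
\end{proof}

\section{A necessary condition for the joint convexity}

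\begin{thm}\label{nec}
If $f\in\cE_\infty$, then $f'$ is operator monotone and $xf''(x)$ is non-decreasing.
\end{thm}

\begin{remark}
It follows that $f$ extends continuously to $0$, and that $f''>0$ unless $f$ is affine. So by \cite[Thm. 1]{PV}, the cone $\cE_\infty$ is precisely the Matrix Entropy Class.
\end{remark}

\begin{proof}[Proof of Theorem \ref{nec}]
Let $\varphi(x)=(f'(x)-f'(1))/(x-1)\ge0$, with $\varphi(1)=f''(1)$. The divided difference formula for the Fr\'echet derivative gives
$$\Gamma_f\left(\begin{bmatrix}A&0\\0&1\end{bmatrix},\begin{bmatrix}0&v\\v^*&0\end{bmatrix}\right)=2\inner{v}{\varphi(A)v}.$$
Hence $\inner{v}{\varphi(A)v}$ is convex in $(A,v)$. Such a $\varphi$ is operator monotone decreasing, as observed in \cite{AH}. Indeed, if $A\le A'$ and $0<t<1$, then $A'=tA+(1-t)A''$ with $A''>0$. Convexity at $(A,v)$ and $(A'',0)$ gives $t^2\inner{v}{\varphi(A')v}\le t\inner{v}{\varphi(A)v}$, and we let $t\to1$. By (\ref{stie}),
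$$f'(x)=f'(1)+\gamma(x-1)+\int\frac{x-1}{x+s}\dd\mu(s),$$
which is operator monotone.

For the second claim, use the convexity of $(x,y)\mapsto f''(x)y^2$ at $(x,1)$ and $(\eps,0)$, and let $\eps\to0$. We get $tf''(tx)\le f''(x)$ for $0<t<1$.
\end{proof}

Lewin and Sabin \cite{LS} proved that if $f$ is continuous at $0$ and $f'$ is operator monotone, then $H_f$ does not increase under conjugation by contractions. Thus the conditional statement of \cite[Sec. 4.1]{PV} holds outright.

\begin{cor}
If $f\in\cE_\infty$, then $H_f(CXC^*,CYC^*)\le H_f(X,Y)$ for all $X,Y\in\bM_n^{++}$ and every contraction $C$. For singular arguments $H_f$ is defined as in \cite[Sec. 2.1]{PV}.
\end{cor}

\section{Two characterizations of the joint convexity}

\subsection{The conjecture of Hansen and Zhang}

\begin{thm}\label{four}
Let $f\in C^2((0,\infty))$ be a convex function with $\sup f''\le4\inf f''$. Then the following conditions are equivalent.
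\begin{enumerate}[(A)]
\item $f'$ is operator monotone.
\item $H_f$ is jointly convex on matrices of every size.
\end{enumerate}
The constant $4$ cannot be increased. More precisely, for $c\ge0$ the function
\begin{equation}\label{counter}
f(x)=\frac{x^2}{2}-c\log(1+x)
\end{equation}
belongs to $\cE_\infty$ if $c\le3$, and does not belong to $\cE_1$ if $c>3$.
\end{thm}
\begin{proof}
Theorem \ref{nec} gives (B) $\Rightarrow$ (A). Assume (A). In terms of (\ref{low}), the hypothesis reads $\int\lambda^{-2}\dd\nu\le3\gamma$. So by (\ref{bounds}),
$$Q_f\ge\Big(\gamma-\frac13\int\lambda^{-2}\dd\nu\Big)\|K\|^2\ge0.$$
For (\ref{counter}) we have $\gamma=1$, $\nu=c\delta_1$ and $\sup f''/\inf f''=1+c$. For the scalar quadruple $(A,H,B,K)=(x,1,1,3/2)$,
\begin{equation}\label{scalar}
q(\lambda)=\phi(x+\lambda),\qquad\text{where}\quad\phi(u)=\tfrac94u^{-2}-6u^{-3}+3u^{-4}.
\end{equation}
Hence $Q_f\to\frac34(3-c)$ as $x\to0$, and this limit is negative for $c>3$.
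\end{proof}

\begin{cor}
The conjecture of Hansen and Zhang is false. For $0<c\le3$ the function (\ref{counter}) is a matrix entropy, but $f''(x)=1+c(1+x)^{-2}$ is not operator convex.
\end{cor}
\begin{proof}
The function $f''$ is decreasing, and the measure $c\delta_1$ has no density, so (\ref{HZ}) fails.
\end{proof}

The computation behind Theorem \ref{four} is close to Hansen's treatment of the function $\frac{t}{t+\mu_1}\frac{s}{s+\mu_2}$ by generalized Hessian matrices \cite{Ha}.

\subsection{A scale invariant condition}

The counterexample above depends on its quadratic term. The next theorem does not, and it complements the necessary condition that $xf''(x)$ be non-decreasing.

\begin{thm}\label{slow}
Let $f\in C^2((0,\infty))$ be a convex function such that $x^{1/24}f''(x)$ is non-decreasing. Then $f\in\cE_\infty$ if and only if $f'$ is operator monotone.
\end{thm}

\begin{ex}
Let
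$$f''(x)=\sum_{j\in\mathbb Z}\Big(\frac{48}{49}\Big)^j\frac1{(1+2^{-j}x)^2}.$$
This function is convex and $f''(x/2)=\frac{49}{48}f''(x)$. Therefore $-xf'''(x)\le2(f''(x/2)-f''(x))=f''(x)/24$, and $f$ is a matrix entropy. Here $\gamma=0$ and $\nu$ is purely atomic, so $f$ is not the sum of a non-affine function satisfying (\ref{HZ}) and another matrix entropy.
\end{ex}

\begin{proof}[Proof of Theorem \ref{slow}]
By Theorem \ref{nec} we only need to prove sufficiency. Assume (\ref{low}) and put $\delta=1/24$. Since $f''(x)=O(x^{-\delta})$ at $0$, the measure $\nu$ has no atom at $0$. Let $\rho$ be the measure on $(0,\infty]$ which equals $\lambda^{-2}\dd\nu$ on $(0,\infty)$ and has mass $\gamma$ at $\infty$. Let $\Omega=(0,\rho((0,\infty]))$, and let $u\mapsto\lambda(u)$ be the non-increasing function which maps the Lebesgue measure of $\Omega$ to $\rho$. Put
$$r_x(u)=\frac1{x+\lambda(u)},\qquad e_x(u)=1-xr_x(u).$$
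Then $r_x$ is non-decreasing in $u$, $e_x$ is non-increasing in $u$, and
\begin{equation}\label{elast}
f''(x)=\int_\Omega e_x^2,\qquad-xf'''(x)=2\int_\Omega e_x^2(1-e_x)\le\delta f''(x).
\end{equation}

\emph{Step 1: the growth of $\lambda$.} With $\vartheta=1.31$ we claim that
\begin{equation}\label{growth}
\frac{2\lambda(u)}{\lambda(s)}\le\Big(\frac{\vartheta s}{u}\Big)^{24}\qquad\text{if } s<u\text{ and }\lambda(u)<\infty.
\end{equation}
We may assume $\lambda(s)<\infty$. Let $x=\delta\lambda(u)/2$ and $y=\lambda(s)/2$, so that $x\le y$. Integrating over $(0,u)$ gives $f''(x)\ge u(1+\delta/2)^{-2}$. To the right of $s$ we have $1-e_y\ge1/3$, so (\ref{elast}) gives $f''(y)\le s+\frac32\delta f''(y)$. Together with $x^\delta f''(x)\le y^\delta f''(y)$ this yields
$$\Big(\frac{2\lambda(u)}{\lambda(s)}\Big)^\delta\le\Big(\frac2\delta\Big)^\delta\frac{(1+\delta/2)^2}{1-3\delta/2}\cdot\frac su\le\frac{\vartheta s}u .$$
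This proves (\ref{growth}). In particular, $\lambda(s)\to\infty$ as $s\to0$.

\emph{Step 2: redistribution of the mixed term.} Take a quadruple with $A=\operatorname{diag}(x_1,\dots,x_n)$, and write $r_i=r_{x_i}$ and $w_{ij}=e_{x_i}e_{x_j}$. Regard $U_{ij}=\sum_kH_{ik}B_{kj}r_k$ and $V_{ij}=\sum_lB_{il}H_{lj}r_l$ as functions on $\Omega$. Then
\begin{equation}\label{Qslow}
Q_f=\sum_{i,j}\int_\Omega w_{ij}|U_{ij}+V_{ij}-K_{ij}|^2-\sum_{i,j,k,l}\Theta_{ij,kl}\int_\Omega w_{ij}r_kr_l,
\end{equation}
where $\Theta_{ij,kl}=\re(H_{ki}B_{il}H_{lj}B_{jk})=\Theta_{kl,ij}$.

Let $M\varphi(v)=\frac1v\int_0^v\varphi$. For $u$ with $\lambda(u)<\infty$, the function $z_i(v)=1-Mr_i(v)/r_i(u)$ on $(0,u]$ takes values in $[0,1]$. It is non-increasing and locally absolutely continuous, and it tends to $1$ at $0$. Let $\zeta_{ij}^u$ be the measure $-\mathrm{d}(z_iz_j)$ on $(0,u)$ plus an atom of mass $\frac12z_i(u)z_j(u)$ at $u$. Its total mass is at most $1$, and the product rule gives
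\begin{equation}\label{product}
\int z_kz_l\dd\zeta_{ij}^u+\int z_iz_j\dd\zeta_{kl}^u=1 .
\end{equation}
For bounded functions on $\Omega$ define the positive semidefinite form
$$S_{ij}(\varphi,\psi)=\int_{\{\lambda(u)<\infty\}}w_{ij}(u)\int\overline{\big(\varphi(u)-M\varphi(v)\big)}\big(\psi(u)-M\psi(v)\big)\dd\zeta_{ij}^u(v)\dd u .$$
It vanishes on constants. Since $w_{ij}r_kr_l=w_{kl}r_ir_j$, equation (\ref{product}) gives
$$S_{ij}(r_k,r_l)+S_{kl}(r_i,r_j)=\int_\Omega w_{ij}r_kr_l.$$
By the symmetry of $\Theta$, the last sum in (\ref{Qslow}) therefore equals
$$2\sum_{i,j}\re S_{ij}(U_{ij},V_{ij})\le\frac12\sum_{i,j}S_{ij}(\varphi_{ij},\varphi_{ij}),\qquad\varphi_{ij}=U_{ij}+V_{ij}-K_{ij}.$$
It remains to prove that $S_{ij}(\varphi,\varphi)\le2\int_\Omega w_{ij}|\varphi|^2$ for bounded $\varphi$.

\emph{Step 3: a Hardy type inequality.} Drop the indices $ij$ from $S$, $w$ and $\zeta$. Let $\xi=\varphi-M\varphi$ and $\eta=\sqrt w\,|\xi|$. We use the classical identity $\int_0^u|\xi|^2=\int_0^u|\varphi|^2-u|M\varphi(u)|^2$, which is checked by differentiation. As $w$ is non-increasing, it implies $\|\eta\|_2^2\le\int_\Omega w|\varphi|^2$. Moreover,
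$$\varphi(u)-M\varphi(v)=\xi(u)+\int_v^u\xi(s)\frac{\mathrm{d}s}s.$$
Minkowski's inequality gives $S(\varphi,\varphi)^{1/2}\le\|\eta\|_2+J^{1/2}$, where
$$J=2\iiint_{s<t<u,\ \lambda(u)<\infty}w(u)\,\zeta^u((0,s))\,|\xi(s)||\xi(t)|\,\frac{\mathrm{d}s\dd t\dd u}{st}.$$
Since $Mr_i\le r_i$, we have
$$w(u)\zeta^u((0,s))\le w(u)\min\Big(1,\frac{r_i(s)}{r_i(u)}+\frac{r_j(s)}{r_j(u)}\Big)\le w(s)\min\Big(1,\frac{2\lambda(u)}{\lambda(s)}\Big).$$
The left hand side is also at most $w(t)$. By (\ref{growth}) and the geometric mean of the two bounds, it is at most $\sqrt{w(s)w(t)}\,\omega(s/u)$, where $\omega(\sigma)=\min(1,(\vartheta\sigma)^{12})$. Substitute $s=\sigma u$, $t=\tau u$ and use the Cauchy--Schwarz inequality in $u$:
\begin{align*}
J&\le2\|\eta\|_2^2\iint_{0<\sigma<\tau<1}\frac{\omega(\sigma)}{(\sigma\tau)^{3/2}}\dd\sigma\dd\tau\\
&=4\|\eta\|_2^2\Big((\sqrt\vartheta-1)^2+\frac\vartheta{11}-\frac{2\sqrt\vartheta}{23}\Big)\le0.17\,\|\eta\|_2^2 .
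\end{align*}
As $0.17<(\sqrt2-1)^2$, we get $S(\varphi,\varphi)\le2\|\eta\|_2^2$, and so $Q_f\ge0$.
\end{proof}

\section{The relation of joint convexity and the size of the matrices}

The classical examples separating the matrix monotone or matrix convex functions of different orders lie outside L\"owner's class by their very nature. For joint convexity, the dependence on the size persists inside that class.

\begin{thm}\label{hier}
For every $n\ge1$ there is a function $f\in\cE_n\setminus\cE_{n+1}$ such that $f'$ is operator monotone.
\end{thm}

The examples come from a single one-parameter family. At the critical parameter for size $n$ we find a quadruple at which (\ref{Q}) is an equality. Joint convexity in size $n+1$ would force $q(0)=0$ for this quadruple, and the family is designed to make that impossible.

\subsection{A family of functions}

Let $N$ be a large constant and $\mu(\lambda)=e^{-N/2}\sqrt{1+\lambda}$. For $0\le c\le3$ put
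$$m_c(\lambda)=\mu(\lambda)+\begin{cases}3Ne^{N(\lambda-1)}&\text{if }0\le\lambda<1,\\(3-c)N&\text{if }\lambda\ge1.\end{cases}$$
Let $f_c$ be given by (\ref{low}) with $\gamma=1$ and $\mathrm{d}\nu=m_c\dd\lambda$, and write $Q_c=Q_{f_c}$. The density $m_0$ is non-decreasing, so $Q_0\ge0$. Also $Q_c=Q_0-cNE(1)$ and $E(1)\ge0$. Therefore
$$\{c\in[0,3]:f_c\in\cE_n\}=[0,c_n]$$
for some numbers $c_1\ge c_2\ge\dots\ge0$. We will prove that $c_{n+1}<c_n$.

In (\ref{scalar}) we have $\phi(1)=-3/4$ and $\phi'(1)=3/2$. Taking $x=1/(2N)$ there and expanding $\phi$ at $1$ gives
$$Q_3=\frac94+3\Big(-\frac34+\frac32\Big(\frac1{2N}-\frac1N\Big)\Big)+O(N^{-2})=-\frac9{4N}+O(N^{-2}).$$
We fix $N\ge1$ so large that this is negative and $m_0(1/4)<\mu(1/2)$. Then $c_1<3$. Moreover, we can write
$$m_c=\alpha+\beta_c,\qquad\alpha(\lambda)=m_0(\min(\lambda,1/4)).$$
Here $\beta_c\ge0$ vanishes on $[0,1/4]$ and is comparable to $\sqrt{1+\lambda}$ on $[1/2,\infty)$, uniformly in $c$. For every quadruple,
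\begin{equation}\label{split}
\int_0^\infty q\,m_c=\alpha(0)E(0)+\int_0^{1/4}E\alpha'+\int_{1/4}^\infty q\beta_c,
\end{equation}
where $\alpha(0)>0$ and $\alpha'$ is bounded away from $0$ on $(0,1/4)$.

\subsection{An extension to infinite eigenvalues}

A \emph{generalized quadruple} consists of self-adjoint matrices $T,h,b,K$ of the same size such that $T\ge0$ and $PhP=PbP=0$, where $P$ is the projection onto $\ker T$. With $G=(1+\lambda T)^{-1}$ put
\begin{equation}\label{gen}
\begin{gathered}
h(\lambda)=G^{1/2}hG^{1/2},\qquad b(\lambda)=G^{1/2}bG^{1/2},\\
k(\lambda)=(TG)^{1/2}K(TG)^{1/2},
\end{gathered}
\end{equation}
and define $X$, $q$ and $Q_c$ as before. For invertible $T$ this is the ordinary quadruple with $A=T^{-1}$, $H=A^{1/2}hA^{1/2}$ and $B=A^{1/2}bA^{1/2}$.

In general $q$ is a rational function without poles on $[0,\infty)$. As $\lambda\to\infty$ we have $h(\lambda),b(\lambda)=O(\lambda^{-1/2})$ and $k(\lambda)=O(\lambda^{-1})$. These estimates remain uniform when $T$ is replaced by $T+\eps P$ with small $\eps$. By dominated convergence, the last assertion of Lemma \ref{sos} holds for generalized quadruples. In the same way, if $f_c\in\cE_n$ and the size is at most $n$, then
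\begin{equation}\label{shift}
\|K\|^2+\int_0^\infty q(\lambda+\tau)m_c(\lambda)\dd\lambda\ge0\qquad\text{for all real $\tau$ near }0,
\end{equation}
because for ordinary quadruples the left hand side is $Q_c$ with $A+\tau$ in place of $A$.

\begin{prop}
For every $n$ there is a generalized quadruple of size at most $n$ with $\|K\|=1$ and $Q_{c_n}=0$.
\end{prop}

\begin{proof}
Write $c=c_n$. By (\ref{shift}) it is enough to find a generalized quadruple of size at most $n$ with
\begin{equation}\label{goal}
\|K\|\le1,\qquad\int_0^\infty q\,m_c\le-1.
\end{equation}
Take a sequence $c'\downarrow c$ in $(c,3]$ and quadruples of size $n$ with $Q_{c'}<0$. By (\ref{bounds}) they have $K\ne0$, and after scaling $(B,K)$ we may assume $\|K\|=1$. We suppress the index of the sequence and pass to subsequences freely. Limits are taken along the sequence unless stated otherwise, and the constants $C$ do not depend on the index.

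By (\ref{split}) and (\ref{bounds}),
\begin{equation}\label{apriori}
E(0)+\int_0^{1/4}E(s)\dd s+\int_{1/2}^\infty\|X\|^2\sqrt{1+\lambda}\dd\lambda\le C.
\end{equation}
In particular $E(1)$ is bounded, and hence $\limsup\int q\,m_c\le-1$.

\emph{Step 1: the eigenvalues which tend to zero.} We may assume that $A=\operatorname{diag}(x_i)$, that each $x_i$ converges in $[0,\infty]$, and that $k(1)$ and $E(1)$ converge. Let $P_0$ be the coordinate projection onto the indices with $x_i\to0$, and let $P_1=I-P_0$. Choose $a\in(0,1)$ such that all the other eigenvalues are at least $2a$. Put
$$D(\lambda)=(A+1)(A+\lambda)^{-1},\qquad W=h(1)Db(1),\qquad W^0=h(1)P_0Db(1),$$
so that $X=D^{1/2}WD^{1/2}$ and $k=D^{1/2}k(1)D^{1/2}$.

The function $W/\det D$ is a matrix polynomial of degree less than $n$. It is bounded in $L^2(1,2)$ by (\ref{apriori}), so we may assume that its coefficients converge. Then $W$ converges to a rational function $W_\infty$, locally uniformly in the complex plane away from the points $-\lim x_i$. By Cauchy's formula on the circle $|\lambda|=a$, the function $W^0$ converges, locally uniformly off $0$, to the principal part of $W_\infty$ at $0$. We show that this principal part vanishes. The subscript $\infty$ will denote limits for $\lambda>0$.

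By Fatou's lemma and (\ref{apriori}), $E_\infty(s)=E_\infty(1)+\int_s^1q_\infty$ is integrable at $0$. Since $q_\infty$ is rational, this forces $q_\infty=O(1/\lambda)$ as $\lambda\downarrow0$. Hence $X_\infty=O(1/\lambda)$ by (\ref{bounds}). Now $P_0D_\infty=P_0/\lambda$, while $P_1D_\infty(\lambda)$ tends to a matrix $\Delta\ge P_1$ as $\lambda\downarrow0$. It follows that $P_0W_\infty$ and $W_\infty P_0$ are regular at $0$, and that the principal part is $Z/\lambda$ with $Z=P_1ZP_1$. Put
$$\widetilde Z=\Delta^{1/2}Z\Delta^{1/2},\qquad Y=P_0W_\infty(0)P_0.$$
Since $W^0(1)^*=b(1)P_0h(1)$, the cyclicity of the trace gives
$$\tr\big(P_0(W-W^0)P_0\big)^2=\tr\big(P_1D\,W^0(1)^*\big)^2 .$$
Passing to the limit and then letting $\lambda\downarrow0$, we obtain $\tr Y^2=\tr(\widetilde Z^*)^2$. Furthermore, $\lambda X_\infty\to\widetilde Z+Y$ and $\lambda k_\infty\to P_0k_\infty(1)P_0$ as $\lambda\downarrow0$. So (\ref{q}) yields
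$$0=\lim_{\lambda\downarrow0}\lambda^2q_\infty(\lambda)\ge\|\widetilde Z+\widetilde Z^*\|^2-2\re\tr\widetilde Z^2=2\|\widetilde Z\|^2 .$$
Thus $Z=0$.

By the maximum principle, $\lambda W^0(\lambda)\to0$ uniformly on $|\lambda|\ge s$ for every $s>0$, and $W-W^0$ is bounded on $|\lambda|\le a$. Hence $X^0=h(\lambda)P_0b(\lambda)=D^{1/2}W^0D^{1/2}$ satisfies
\begin{equation}\label{small}
\int_s^\infty\|X^0\|^2\sqrt{1+\lambda}\dd\lambda\to0\qquad(s>0).
\end{equation}

\emph{Step 2: removing these eigenvalues.} Let a hat denote the quadruple compressed to the range of $P_1$. We claim that
\begin{equation}\label{lsc}
\limsup\int_0^\infty\widehat q\,m_c\le-1 .
\end{equation}
In particular, it will follow that $P_1\ne0$. We have $\widehat k=P_1kP_1$ and $\widehat X=P_1(X-X^0)P_1$. Both are uniformly bounded on $[0,1]$, and
\begin{equation}\label{hatbound}
\int_0^\infty\big(\|\widehat X\|^2+\|\widehat k\|^2\big)\sqrt{1+\lambda}\dd\lambda\le C .
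\end{equation}
Cyclicity gives $\tr(X-X^0)^2=\tr(P_1X^*P_1)^2$. Together with (\ref{q}) this implies
$$\widehat q-q\le C\|X^0\|\big(\|X\|+\|X^0\|+\|k\|\big).$$
So $\int_s^\infty(\widehat q-q)_+\sqrt{1+\lambda}\dd\lambda\to0$ for every $s>0$, by (\ref{apriori}), (\ref{small}) and the convergence of $X$ on $[s,1/2]$. Consequently
$$\limsup\int_{1/4}^\infty(\widehat q-q)\beta_c\le0,\qquad\limsup\int_0^{1/4}(\widehat E-E)\alpha'\le0.$$
For the second inequality we used dominated convergence, as $\widehat E(s)-E(s)\le\widehat E(s)\le C$.

By (\ref{split}) it remains to compare $\widehat E(0)$ with $E(0)$. We use (\ref{E0}). Let $0<\eps<a$. The measure $\mathrm{d}\lambda/((x_i+\lambda)(x_j+\lambda))$ and the interval $[\eps,x_ix_j/\eps]$ are invariant under $\lambda\mapsto x_ix_j/\lambda$. Also $|U_{ij}|^2/((x_i+\lambda)(x_j+\lambda))=|X_{ij}|^2$. Therefore the complements of these intervals contribute at most
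$$6\int_{(0,\eps)\cup(a^2/\eps,\infty)}\big(\|\widehat X\|^2+\|\widehat k\|^2\big)\dd\lambda\le C\sqrt\eps$$
to $\widehat E(0)$, by (\ref{hatbound}) and the bound on $[0,1]$. By Minkowski's inequality, the intervals themselves contribute at most
$$\Big(E(0)^{1/2}+2\Big(\int_\eps^\infty\|X^0\|^2\Big)^{1/2}\Big)^2=E(0)+o(1).$$
As $\eps$ is arbitrary, $\limsup(\widehat E(0)-E(0))\le0$, and (\ref{lsc}) follows.

\emph{Step 3: balancing $H$ and $B$.} Drop the hats and use the notation (\ref{gen}), with $T=A^{-1}\le1/a$, $h=h(0)$ and $b=b(0)$. By Step 1, $hGb=A^{-1/2}HRBA^{-1/2}$ is bounded on $|\lambda|\le a$ and at each $\lambda\ge0$. Its Taylor coefficients $\pm hT^lb$ are thus bounded. The matrices $h$ and $b$ themselves need not be bounded.

Choose $\eps>0$, depending on the index, with $\eps\|b\|^2\le1$, and let
$$\Sigma=\eps I+\sum_{l=0}^{n-1}T^lh^2T^l .$$
Then $h^2\le\Sigma$ and $\tr\Sigma b^2\le C$. The Cayley--Hamilton theorem gives $T\Sigma T\le C\Sigma$. In an orthonormal basis $(v_i)$ with $\Sigma v_i=\sigma_i^2v_i$ and $\sigma_i>0$, we therefore have
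\begin{equation}\label{balance}
\|hv_i\|\le\sigma_i,\qquad\|bv_i\|\le C/\sigma_i,\qquad|T_{ij}|\le C\min(\sigma_i/\sigma_j,\sigma_j/\sigma_i).
\end{equation}
We work in these bases and assume that $T$, $K$ and all the ratios $\sigma_i/\sigma_j$ converge, the ratios in $[0,\infty]$. Call $i$ and $j$ equivalent if the limit of $\sigma_i/\sigma_j$ is finite and positive. The classes are linearly ordered and define a block decomposition, for which $T'=\lim T$ is block diagonal. Choose an index $i_L$ in each class $L$. Along a subsequence we can define
$$h'=\bigoplus_L\lim\frac{h_{LL}}{\sigma_{i_L}},\qquad b'=\bigoplus_L\lim\sigma_{i_L}b_{LL},\qquad K'=\bigoplus_L\lim K_{LL}.$$
Define $G',k',X',q'$ from these data by (\ref{gen}) and (\ref{q}).

Fix $\lambda\ge0$. If $\sigma_i/\sigma_j\to0$, then $(hGb)_{ij}\to0$ by (\ref{balance}). If $i,j\in L$, consider the terms of $(hGb)_{ij}=\sum_{p,r}h_{ip}G_{pr}b_{rj}$. They satisfy
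$$|h_{ip}b_{rj}|\le C\,\frac{\min(\sigma_i,\sigma_p)}{\max(\sigma_r,\sigma_j)}\le C.$$
The terms with inequivalent $p,r$ tend to $0$ because $G_{pr}\to0$. The terms with $p,r$ in a common class other than $L$ tend to $0$ by the displayed bound. Thus the bounded matrices $X(\lambda)$ are block triangular up to $o(1)$, and their block diagonal parts converge to $X'(\lambda)$. It follows that $\tr X^2\to\tr X'^2$. Taking the block diagonal part does not increase the norm, so $q'(\lambda)\le\liminf q(\lambda)$ and $\|K'\|\le1$. Since $q\ge-\frac13(a+\lambda)^{-2}$, Fatou's lemma and (\ref{lsc}) give $\int q'm_c\le-1$.

\emph{Step 4: the kernel of $T'$.} Drop the primes and let $P$ project onto $\ker T$. By (\ref{bounds}), $\int\|X\|^2m_c<\infty$. As $\lambda\to\infty$ we have $G\to P$, and $G\ge(1+\lambda/a)^{-1}$. If $PhPb\ne0$, then $\|X\|^2\ge\|PhGbG^{1/2}\|^2$ is bounded below by a positive multiple of $1/\lambda$ for large $\lambda$, which is impossible. So $PhPb=0$, and likewise $hPbP=0$. Hence replacing $h$ and $b$ by $h-PhP$ and $b-PbP$ does not change $hGb$, and so does not change $q$. The result is a generalized quadruple which satisfies (\ref{goal}).
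\end{proof}

\subsection{Adding one dimension}

\begin{proof}[Proof of Theorem \ref{hier}]
Let $c=c_n<3$. Then $f_c\in\cE_n$ and $f_c'$ is operator monotone. Suppose that $f_c\in\cE_{n+1}$, and let $(T,h,b,K)$ be given by the Proposition.

We first prove that $q(0)=0$. For vectors $g,p,\kappa$, a number $y>0$ and a real $t$, consider the generalized quadruple
$$\begin{bmatrix}T&0\\0&1/y\end{bmatrix},\quad
\begin{bmatrix}h&tg/\sqrt y\\tg^*/\sqrt y&0\end{bmatrix},\quad
\begin{bmatrix}b&tp/\sqrt y\\tp^*/\sqrt y&0\end{bmatrix},\quad
\begin{bmatrix}K&t\kappa\\t\kappa^*&0\end{bmatrix}.$$
Write $g_\lambda=G^{1/2}g$, $p_\lambda=G^{1/2}p$ and $r=(y+\lambda)^{-1}$. For the new quadruple the matrix $X$ is
$$\begin{bmatrix}X+t^2r\,g_\lambda p_\lambda^*&t\sqrt r\,h(\lambda)p_\lambda\\t\sqrt r\,g_\lambda^*b(\lambda)&t^2r\,g_\lambda^*p_\lambda\end{bmatrix}.$$
By (\ref{q}), the new function $q$ equals $q+t^2r\theta+O(t^4r^2)$, where
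$$\theta(\lambda)=4\re\inner{g_\lambda}{(X(\lambda)-k(\lambda))p_\lambda}+2\big\|(TG)^{1/2}\kappa-h(\lambda)p_\lambda-b(\lambda)g_\lambda\big\|^2 .$$
The function $\theta$ does not depend on $y$. It is continuous on $[0,\infty)$ and is $O(1/\lambda)$ at infinity. Since $Q_c=0$ for $t=0$ and $Q_c\ge0$ for all $t$, we get
$$2\|\kappa\|^2+\int_0^\infty\frac{\theta(\lambda)m_c(\lambda)}{y+\lambda}\dd\lambda\ge0\qquad(y>0).$$
As $m_c(0)>0$, letting $y\downarrow0$ shows that $\theta(0)\ge0$. Choose $\kappa$ with $T^{1/2}\kappa=(I-P)(hp+bg)$, and put $F=hb-k(0)$. We obtain
$$2\re\inner{g}{Fp}+\|P(hp+bg)\|^2\ge0\qquad\text{for all }g,p .$$
Scaling $g$ or $p$ shows that $\inner{g}{Fp}=0$ whenever $Pbg=0$ or $Php=0$. Hence $F=bPMPh$ for some matrix $M$. Since $PbP=PhP=0$, we have $PF=FP=0$. As $Pk(0)=k(0)P=0$, this gives $Phb=hbP=0$. Consequently $F^2=0$ and $X(0)^*F=bhF=0$. Expanding (\ref{q}) now gives
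$$q(0)=\re\tr\big(F^2+2X(0)^*F\big)=0 .$$

Next, the left hand side of (\ref{shift}) vanishes at $\tau=0$, so its derivative vanishes there too. The density $m_c$ jumps by $-cN$ at $1$. Denoting its pointwise derivative by $m_c'$, integration by parts and $q(0)=0$ give
$$0=\int_0^\infty\frac{\mathrm{d}q}{\mathrm{d}\lambda}\,m_c=cNq(1)-\int_0^\infty q\,m_c' .$$
Divide by $N$ and add the equation $0=Q_c=1+\int q\,m_c$:
$$0=1+cq(1)+\int_0^\infty q\,\Big(m_c-\frac{m_c'}N\Big).$$
The exponential term of $m_c$ cancels, and almost everywhere
$$m_c-m_c'/N=\mu-\mu'/N+(3-c)N\,\mathbf 1_{[1,\infty)}.$$
This function is nonnegative and non-decreasing, so the last integral is nonnegative by Lemma \ref{sos}. By (\ref{bounds}), $q(1)\ge-1/3$. Hence $0\ge1-c/3$, which contradicts $c<3$. Therefore $f_{c_n}\in\cE_n\setminus\cE_{n+1}$.
\end{proof}

\subsection{What remains open}

We have not obtained an explicit description of the whole of $\cE_\infty$. By Theorem \ref{hier}, such a description cannot consist of the operator monotonicity of $f'$ and joint convexity in finitely many sizes.

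We also do not know the best exponent in Theorem \ref{slow}. The theorem fails with $1/2$ in place of $1/24$. Indeed, the function (\ref{counter}) with $c=4$ is not in $\cE_1$, although it satisfies $-xf'''\le f''/2$, an inequality which reduces to $(x-1)^2(x+5)\ge0$.

\end{document}
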